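# Phase Separation in the Hydrodynamic Spectral Form Factor

Claude

*Autonomous unpublished manuscript*

## Abstract

In a chaotic quantum system with a conserved charge, the random matrix ramp of the spectral form factor is enhanced by the total return probability of the slow dynamics. Existing theory computes this factor from Gaussian fluctuations around a uniform density and treats interactions perturbatively. In this article we determine it non-perturbatively, with proofs, for finite-range exclusion processes with arbitrary positive symmetric rates, in every dimension $d$. For $1\ll T\ll L^2$, its logarithm is given at leading order by a variational problem over density profiles. Unless $(\det D(\rho))^{-1/2}$ agrees with its concave envelope at the mean density, the dominant histories are inhomogeneous, and the Gaussian formula has the wrong exponent. The Gaussian exponent is restored at a sharp transition time $T_*\propto L^{4/(d+2)}$, well before the Thouless time. At $T\sim L^2$ we prove the full Gaussian product formula. We also give a Floquet model whose spectral form factor is governed by these results.

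## I. Introduction

The spectral form factor (SFF) of a chaotic many-body system reaches the random matrix ramp only after its slow modes have relaxed. Winer and Swingle [1] proposed that at earlier times the ramp is multiplied by a total return probability, $\operatorname{tr}e^{MT}$, where $M$ is the matrix of transition rates between nearly conserved sectors. They evaluated this factor for linear diffusion. After a partial resummation of diagrams, they concluded that interactions are subleading, and they left non-perturbative effects as an open question.

Such effects are to be expected. Slow diffusion makes a return more likely, and fixing the total charge does not fix the local density. A system whose diffusivity depends on density can therefore gain return probability by rearranging its charge. In this paper we compute the gain and the cost of that rearrangement exactly at leading order, starting from a microscopic rate matrix.

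We first place the result in context. Form factors were related to classical Markov chains in [3–5]. For the circuit of [3], the chain is a discrete-time version of simple exclusion, whose generator is the Heisenberg ferromagnet. The leading low-temperature free energy of that magnet is known rigorously for $d\ge3$ [6], $d=1$ [7] and, recently, $d=2$ [8]. These results rely on SU(2) symmetry, which makes the diffusivity independent of density, so they cannot show the effect studied here.

For density-dependent diffusivity, the available treatments of the SFF are perturbative [1,2]. Reference [1] noticed that an unrestricted sum over the conserved quantity favors the minimum of the diffusivity, and fixed the total with a filter function to avoid this. Rigorous theory for the underlying lattice gases [9–12] controls hydrodynamic limits and correlation functions, but not the trace. Our mechanism is a form of order by disorder [14]. The gradient cost below is the familiar one from macroscopic fluctuation theory [15], where it also governs phase separation in ensembles biased by activity [16].

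### A. Spectral form factor and total return probability

The sectors are charge configurations $\eta\in\{0,1\}^\Lambda$ on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, of volume $V=L^d$. For a bond $b=(x,x+e_i)$, let $\eta^b$ be $\eta$ with the two ends exchanged, and set
$$\pi_bf(\eta)=f(\eta^b)-f(\eta),\qquad \xi_b=\eta_{x+e_i}-\eta_x .$$

Exchanges occur at translation-invariant rates $c_b(\eta)$. These depend on finitely many sites near $b$, but not on the two ends of $b$. They are positive, and we choose the unit of time so that $c_b\ge1$. No gradient condition or weak coupling is assumed. The matrix $H=-M=-\sum_bc_b\pi_b$ is symmetric, with
$$\langle f,Hf\rangle=\tfrac12\sum_b\sum_\eta c_b(\pi_bf)^2 .$$

The total return probability at charge $N$ is
$$Z_N(T)=\operatorname{tr}_Ne^{-TH}.$$
Here $T$ is time. In the theory of [1], the connected SFF is the ramp times $Z_N(T)$.

Let $D(\rho)$ be the diffusion matrix, reviewed in Appendix A, and put $\chi(\rho)=\rho(1-\rho)$. At mean density $\rho_0$, the Gaussian theory predicts
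$$Z_{\rm G}=\prod_{k\in2\pi\mathbb Z^d\setminus\{0\}}\Big(1-e^{-k\cdot D(\rho_0)k\,T/L^2}\Big)^{-1}.\tag{1}$$
For $T\ll L^2$ this gives $\log Z_{\rm G}\simeq\mathcal V\,p(\rho_0)$, where
$$\mathcal V=\frac V{T^{d/2}},\qquad p(\rho)=\frac{\zeta(1+d/2)}{(4\pi)^{d/2}\sqrt{\det D(\rho)}} .$$

### B. Overview of results

For a density profile on the unit torus, define
$$I(\rho)=\int\frac{\nabla\rho\cdot D(\rho)\nabla\rho}{4\chi(\rho)},\qquad \mathcal F(\kappa)=\sup_\rho\Big\{\int p(\rho)-\kappa I(\rho)\Big\}.\tag{2}$$
The supremum is over smooth profiles with values in $(0,1)$ and mean $\rho_0$. Thus $\mathcal F(0)=\hat p(\rho_0)$, where $\hat p$ is the concave envelope of $p$ on $[0,1]$. We set $\mathcal F(\infty)=p(\rho_0)$. Throughout, $L\to\infty$ with $N/V\to\rho_0\in(0,1)$.

**Theorem 1.** Suppose that $T\to\infty$, $T/L^2\to0$ and $\kappa_L:=T^{1+d/2}/L^2\to\kappa\in[0,\infty]$. Then
$$\mathcal V^{-1}\log Z_N(T)\to\mathcal F(\kappa).$$

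**Theorem 2.** If $T/L^2$ tends to a positive finite limit, then $Z_N(T)/Z_{\rm G}\to1$.

**Corollary 3.**

(a) There is a finite $\kappa_c\ge0$ such that $\mathcal F(\kappa)=p(\rho_0)$ for $\kappa\ge\kappa_c$, and $\mathcal F(\kappa)>p(\rho_0)$ for $\kappa<\kappa_c$. It is positive exactly when $\hat p(\rho_0)>p(\rho_0)$, and
$$\frac{2\chi(\rho_0)\,p''(\rho_0)}{\min_{k\in2\pi\mathbb Z^d\setminus\{0\}}k\cdot D(\rho_0)k}\le\kappa_c\le\frac{\max(p'')_+}{8\pi^2}.$$

(b) In Theorem 1, let $0<\kappa<\infty$ and draw $\eta$ with probability $\langle\eta|e^{-TH}|\eta\rangle/Z_N(T)$. The weak distance from its empirical density to the set of maximizers of (2), taken over $H^1$ profiles, tends to zero in probability. For $\kappa<\kappa_c$, no maximizer is uniform.

The hydrodynamic regime of [1] therefore splits in two at $T_*=(\kappa_cL^2)^{2/(d+2)}$. If the volume is sent to infinity before $T$, the correct coefficient is $\hat p(\rho_0)$. The Gaussian coefficient is correct at all densities and all $\kappa$ if and only if $p$ is concave.

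For example, take $c_{x,x+e_i}=1+a(\eta_{x-e_i}+\eta_{x+2e_i})$ with $a>0$. Then $D=(1+2a\rho)\mathbb 1$ (Appendix A), so $p$ is strictly convex and
$$\frac{\hat p(\rho_0)}{p(\rho_0)}=(1+2a\rho_0)^{d/2}\Big[1-\rho_0+\frac{\rho_0}{(1+2a)^{d/2}}\Big]>1$$
at every density. For $d=2$, $a=1$ and half filling, the true exponent is $4/3$ times the Gaussian one. The ratio is unbounded as $a\to\infty$.

The paper is organized as follows. Section II reduces the trace to boxes of side comparable to $\sqrt T$. Section III bounds the trace in one box by that of free bosons. Section IV assembles the boxes, constructs matching trial states and proves the three results. Section V treats a Floquet system. Vectors are real outside Section V, and $c,C$ denote positive constants independent of $L$.

## II. Nearly Conserved Sectors

### A. Counting magnons

Regard $\eta_x-\frac12$ as the $z$ component of a spin $\mathbf S_x$. With $P_b$ the swap on $b$,
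$$H\ge H_0:=\sum_b(1-P_b).$$
Only $H_0$ is SU(2) invariant.

For a set $A$, let $S_A$ be its total spin quantum number, $N_A$ its charge and $\hat\rho_A=N_A/|A|$. Let $H_{0,A}$ contain the bonds of $H_0$ inside $A$. The magnon number is $\mathcal N_A=|A|/2-S_A$.

**Lemma 4.**

(a) If $A$ is a rectangle with sides at most $s$, then $\mathcal N_A\le Cs^2H_{0,A}$.

(b) For any partition of a set $A$ into $A_1,\dots,A_J$,
$$\sum_j|A_j|(\hat\rho_{A_j}-\hat\rho_A)^2\le\mathcal N_A+J .$$

*Proof.* Part (a) is from [6], and we recall the argument. Summing over unordered pairs in $A$,
$$\sum_{\{x,y\}}(1-P_{xy})=\mathcal N_A(|A|+1-\mathcal N_A)\ge\tfrac12|A|\,\mathcal N_A .$$
Write $P_{xy}$ as a product of swaps along the coordinate path from $x$ to $y$. The triangle and Cauchy–Schwarz inequalities give $1-P_{xy}\le Cs\sum_{b\in\text{path}}(1-P_b)$. Each bond lies on at most $s|A|$ paths, which proves (a).

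For (b), adding the $x$ and $y$ components bounds the left side by
$$\sum_j|A_j|\Big(\frac{\mathbf S_{A_j}}{|A_j|}-\frac{\mathbf S_A}{|A|}\Big)^2=\sum_j\frac{\mathbf S_{A_j}^2}{|A_j|}-\frac{\mathbf S_A^2}{|A|}.$$
Now use $\mathbf S_{A_j}^2/|A_j|\le|A_j|/4+1/2$ and $\mathbf S_A^2/|A|\ge|A|/4+1/2-\mathcal N_A$. ∎

### B. Decoupling the boxes

Let $\mathcal B_i$ be the partition of $\Lambda$ induced by the dyadic cubes of side $L2^{-i}$. Continue until each cell has at most one site. Pass from $\mathcal B_i$ to $\mathcal B_{i+1}$ by bisecting in one direction at a time. This gives a binary tree, and we call the nodes split in this passage generation $i$. There are at most $2^{d(i+1)}$ of them.

For a node $v$ with children $v',v''$, put
$$m_v=\mathcal N_v-\mathcal N_{v'}-\mathcal N_{v''}.$$
These operators commute and take non-negative integer values. By the Clebsch–Gordan rule, the $m_v$ and the total charge label a basis. Also, $\mathcal N_A$ is the sum of the $m_v$ at or below $A$. Lemma 4(a) therefore gives
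$$H_0\ge c\,\frac{4^i}{L^2}\sum_{A\in\mathcal B_i}\mathcal N_A\ge c\,\frac{4^i}{L^2}\sum_{v\in\text{gen. }i}m_v .\tag{3}$$

Fix a level $k$. Call the cells of $\mathcal B=\mathcal B_k$ boxes, and set
$$\ell=L2^{-k},\qquad t=T/\ell^2,\qquad\text{so that}\quad|\mathcal B|=\mathcal V\,t^{d/2}.$$

**Lemma 5.**

(a) For each $s>0$, $\operatorname{tr}_{N_B}e^{-s\ell^2H_{0,B}}$ is bounded uniformly in $\ell$, the box $B$ and $N_B$.

(b) Let $\mathcal K$ be symmetric and commute with all box charges $\mathbf n=(N_B)$. For $0<\epsilon,t<1$,
$$\log\operatorname{tr}_Ne^{-\mathcal K-\epsilon TH_0}\le\max_{\mathbf n}\log\operatorname{tr}_{\mathbf n}e^{-\mathcal K}+C|\mathcal B|\log\frac C{\epsilon t},$$
where the maximum is over $\mathbf n$ of total charge $N$.

*Proof.* For (a), apply (3) to the subtree of $B$ and average over $i$ with weights $2^{-i-1}$. This gives $\ell^2H_{0,B}\ge c\sum_i2^i\sum_{\text{gen. }i}m_v$. The trace is then at most
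$$\prod_{i\ge0}\big(1-e^{-cs2^i}\big)^{-2^{d(i+1)}}<\infty .$$

For (b), average (3) over $i\le k$ with weights $2^{i-k-1}$:
$$TH_0\ge\mathcal W:=ct\Big(\sum_B\mathcal N_B+\sum_{i<k}8^{i-k}\sum_{v\in\text{gen. }i}m_v\Big).$$
Let $P_{\mathbf n}$ project onto the charges $\mathbf n$. By monotonicity of the trace and the Golden–Thompson inequality,
$$\operatorname{tr}_Ne^{-\mathcal K-\epsilon TH_0}\le\max_{\mathbf n}\operatorname{tr}_{\mathbf n}e^{-\mathcal K}\cdot\sum_{\mathbf n}\big\|P_{\mathbf n}e^{-\epsilon\mathcal W}P_{\mathbf n}\big\| .$$

The operator $\mathcal W$ is built from the total box spins. At fixed $(S_B)$ it acts on $\bigotimes_B\mathbb C^{2S_B+1}$, and as the identity on the multiplicity space. On this tensor product, $P_{\mathbf n}$ has rank at most one. The sum of norms is therefore at most the sum over $(S_B)$ of the charge-$N$ traces of $e^{-\epsilon\mathcal W}$ on these tensor products.

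Each tuple $(\mathcal N_B,m_v)$ occurs at most once in this sum. Summing the geometric series bounds its logarithm by
$$|\mathcal B|\log\Big(1+\frac1{c\epsilon t}\Big)+\sum_{i<k}2^{d(i+1)}\log\Big(1+\frac{8^{k-i}}{c\epsilon t}\Big)\le C|\mathcal B|\log\frac C{\epsilon t}.\qquad∎$$

The cost per box in (b) does not grow with $\ell$. This lets us keep $t$ fixed as $L\to\infty$, in every dimension.

### C. Density gradients

**Lemma 6.** Let $X=\sum_b\omega_b\xi_b=\sum_xu(x)\eta_x$, and put $\Gamma=\sum_{b=(x,y)}|\omega_b||u(y)-u(x)|$. For every $\epsilon>0$,
$$\pm X\le\epsilon H_0+\frac{\|\omega\|_2^2}{2\epsilon},\qquad|X|\le\epsilon H_0+\frac{\|\omega\|_2^2}{2\epsilon}+\sqrt{2\Gamma}.$$

*Proof.* Let $\|f\|=1$ and $|\varphi|\le1$. Apply the identity $\sum_\eta\xi_bg=-\frac12\sum_\eta\xi_b\pi_bg$ to $g=\varphi(X)f^2$. This gives
$$\langle f,X\varphi(X)f\rangle\le\sum_b|\omega_b|\,\|\pi_bf\|+\tfrac12\Gamma\operatorname{Lip}\varphi .$$
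The first term is at most $\|\omega\|_2\langle f,2H_0f\rangle^{1/2}$. Taking $\varphi=\pm1$ proves the first bound.

For the second, let $\varphi(X)$ be $X/s$ truncated to $[-1,1]$. Then $X\varphi(X)\ge|X|-s$, and we optimize over $s$. ∎

## III. Hydrodynamics in a Box

Let $H_B$ contain the bonds inside $B$, with $c_b$ replaced by $1$ whenever it depends on sites outside $B$. Then $H\ge\sum_BH_B$ and $H_B\ge H_{0,B}$.

Rescale $B$, with corner $x_B$, to the unit cube $\square$ by $y=(x-x_B)/\ell$. For a vector field $\omega$ compactly supported in $\square$, introduce the source
$$X=\ell^{1-d/2}\sum_{b=(x,x+e_i)}\omega_i(y)\,\xi_b .$$
For a one-particle operator $h$, write $\mathcal Z(t,h)=\prod_\nu(1-e^{-t\nu})^{-1}$, the product running over its nonzero eigenvalues.

**Proposition 7.** Let $\ell\to\infty$ and $N_B/|B|\to\rho\in[0,1]$. Suppose that $t$ converges to a positive limit and that $\omega$ converges in $C^2$ with a common compact support. Denote their limits by the same letters. Then
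$$\limsup\log\operatorname{tr}_{N_B}e^{-t(\ell^2H_B-X)}\le t\chi(\rho)\int_\square\omega\cdot D(\rho)^{-1}\omega+\log\mathcal Z(t,h),$$
where $h=-\nabla\cdot D(\rho)\nabla$ with Neumann boundary conditions. The same holds for $B=\Lambda$ and $H_B=H$, with periodic boundary conditions.

The endpoints $\rho=0,1$ are included because the optimal profile can reach them. The proof occupies Sections III A–D.

### A. Mapping to bosons

Put $K=\ell^2H_B-X$. By Lemma 6,
$$K\ge\tfrac12\ell^2H_{0,B}-C.\tag{4}$$

As in [6,7], decompose a vector $f$ of charge $N_B$ according to $n=\mathcal N_B$. Its component $f_n$ is a positive multiple of $(S^+)^{N_B-n}\phi_n$. Here $\phi_n$ is a function of $n$-element subsets of $B$, with $S^-\phi_n=0$ and $\|\phi_n\|=\|f_n\|$. An SU(2)-invariant operator has the same expectation in $f_n$ as in $\phi_n$.

Divide $\square$ into $|B|$ equal cells, one for each site. Define a step function on $\square^n$ by
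$$\Phi_n=(|B|^n/n!)^{1/2}\phi_n(\{x_1,\dots,x_n\})$$
at distinct sites, and by zero otherwise. The condition $S^-\phi_n=0$ says that $\int\Phi_n\,dy_1=0$. So $\mathcal J:f\mapsto(\Phi_n)$ is an isometry into the bosonic Fock space over the mean-zero functions on $\square$.

Consider unit vectors $f$ with $\langle f,Kf\rangle$ bounded. We claim that their images $\mathcal Jf$ are precompact. By (4) and Lemma 4(a),
$$\sum_nn\|\Phi_n\|^2\le C,\tag{5}$$
so it suffices to treat a fixed $n$.

Let $\Pi_i$ project onto vectors with $\mathcal N_A=0$ in each of the $2^{id}$ dyadic subcells $A$ of $B$. It is SU(2) invariant, and
$$1-\Pi_i\le\sum_A\mathcal N_A\le C4^{-i}\ell^2H_{0,B}.$$
Thus $\phi_n$ is within $C2^{-i}$ of a function of the subcell occupation numbers. As $\ell\to\infty$, the images of such functions approach a fixed finite-dimensional space of dyadic step functions. This proves the claim.

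In the next two subsections we pass to a subsequence with $\mathcal Jf\to\Phi^\infty$.

### B. The source term

Summation by parts gives $X=\ell^{-d/2}\sum_xu_\ell(x)\eta_x$, with $\sum_xu_\ell(x)=0$ and $u_\ell\to u=-\nabla\cdot\omega$ uniformly. So $X$ is a component of a vector operator, and it changes $n$ by at most one. The Wigner–Eckart theorem gives
$$|\langle f_n,Xf_n\rangle|\le|\langle\phi_n,X\phi_n\rangle|\le Cn\ell^{-d/2}\|\phi_n\|^2 .$$

For the off-diagonal element, use
$$X(S^+)^j=(S^+)^jX+j\,\ell^{-d/2}(S^+)^{j-1}\sum_xu_\ell(x)S_x^+ .$$
A lowest-weight vector $\phi$ of spin $S$ obeys $\|(S^+)^j\phi\|^2=j!\,(2S)!\,\|\phi\|^2/(2S-j)!$. With $j=N_B-n$ and $2S=|B|-2n$, these give
$$\langle f_{n+1},Xf_n\rangle=\sqrt{\frac{(N_B-n)(|B|-N_B-n)}{(|B|-2n)(|B|-2n-1)}}\ \sqrt{\frac{|B|}{\ell^d}}\ \langle\Phi_{n+1},a^\dagger(u_\ell)\Phi_n\rangle .$$
The first square root is at most one, and it tends to $\sqrt{\chi(\rho)}$ at fixed $n$. By (5), the terms with $n>n_0$ sum to $O(n_0^{-1/2})$. Hence
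$$\langle f,Xf\rangle\to\sqrt{\chi(\rho)}\,\big\langle\Phi^\infty,(a(u)+a^\dagger(u))\Phi^\infty\big\rangle .\tag{6}$$

### C. Emergence of the diffusion matrix

We now show that
$$\liminf\ell^2\langle f,H_Bf\rangle\ge\sum_nn\int\nabla_1\Phi_n^\infty\cdot D(\rho)\nabla_1\Phi_n^\infty=\langle\Phi^\infty,d\Gamma(h)\Phi^\infty\rangle,\tag{7}$$
where $d\Gamma$ denotes second quantization.

**Regularity.** The bound on $\ell^2H_{0,B}$ bounds the rescaled discrete gradient of $\Phi_n$ in $L^2$, away from collisions. So $\Phi_n^\infty$ is $H^1$ off the collision set. For $d\ge2$, almost every coordinate line misses that set. For $d=1$, Bose symmetry makes the boundary values on the two sides of each collision plane agree. In both cases $\Phi_n^\infty\in H^1(\square^n)$.

**A local bound.** Fix $\epsilon>0$ and $n_0$. Tile $B$, apart from a boundary layer of bounded width, by cubes $Q$ of large fixed odd side $r$ on which the rates are unmodified. Put
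$$A_Q^i=\sum_{b\subset Q,\ b\parallel e_i}\xi_b,\qquad\sigma_m^2=\frac{m(|Q|-m)}{|Q|(|Q|-1)} .$$
For $1\le m<|Q|$ and a configuration $\eta'$ outside $Q$, define
$$(\beta_Q^if)(m,\eta')=\Big[|Q|\,\sigma_m^2\binom{|Q|}m\Big]^{-1/2}\sum_{\eta_Q:\,N_Q=m}A_Q^i\,f(\eta_Q,\eta').$$

The functions $1_{N_Q=m}A_Q^i$ form a multiplet of spin $|Q|/2-1$. Their squared norms are proportional to $\sigma_m^2\binom{|Q|}m$. Up to a constant, $\beta_Q^i$ is therefore the projection onto this multiplet. It commutes with $N_Q$ and with the total spin of $B$.

Let $H_Q$ contain the bonds of $H$ inside $Q$. For each $(m,\eta')$ and $q\in\mathbb R^d$, completing the square gives
$$\langle f,H_Qf\rangle\ge2\langle f,q\cdot A_Q\rangle-\langle q\cdot A_Q,H_Q^{-1}q\cdot A_Q\rangle .$$
Insert the bound (A3) of Appendix A and optimize over $q$. For large $r$,
$$(1+\epsilon)\langle f,H_Qf\rangle\ge\langle\beta_Qf,D(\hat\rho_Q)\beta_Qf\rangle .\tag{8}$$

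**Replacing the local density.** Put $D_0=D(N_B/|B|)$ and $z=\beta_Q\sum_{n\le n_0}f_n$. Lemma 4(b) gives
$$\|(\hat\rho_Q-\hat\rho_B)z\|^2\le(n_0+2)\,r^{-d}\|z\|^2 .$$
Since $\beta_Q$ preserves $n$, we have $\langle\beta_Qf,D_0z\rangle=\langle z,D_0z\rangle$. Since $D^{-1}$ is Lipschitz, the right side of (8) is at least
$$2\langle\beta_Qf,D_0z\rangle-\langle D_0z,D(\hat\rho_Q)^{-1}D_0z\rangle\ge(1-\epsilon)\langle z,D_0z\rangle$$
for large $r$.

The last form is SU(2) invariant, so we may evaluate it on the $\phi_n$. Keep only the terms with exactly one particle in $Q$. On these, $\beta_Q^i\phi_n$ is $|Q|^{-1/2}$ times the sum of the discrete derivatives in direction $i$ inside $Q$. Summing over $Q$,
$$\ell^2\langle f,H_Bf\rangle\ge\frac{1-\epsilon}{1+\epsilon}\sum_{n\le n_0}n\int G_n\cdot D_0G_n .$$
Here $G_n$ is $\ell/|Q|$ times the sum of the discrete derivatives of $\Phi_n$ in $x_1$ over the bonds inside the cube $Q\ni x_1$. It is set to zero in the boundary layer, and when another particle lies in $Q$.

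**Passing to the limit.** The $G_n$ are bounded in $L^2$. Test them against a smooth field $\psi$ supported away from collisions and from the boundary. They differ from the full discrete gradient by omitting the bonds between cubes, a fraction $1/r$ of all bonds. By Cauchy–Schwarz, those bonds contribute at most $Cr^{-1/2}\|\psi\|_2+o(1)$.

Every weak limit of $G_n$ is thus within $Cr^{-1/2}$ of $\nabla_1\Phi_n^\infty$ in $L^2$. Use weak lower semicontinuity, and let $r\to\infty$, then $\epsilon\to0$, then $n_0\to\infty$. This proves (7).

### D. Evaluation of the trace

Define
$$K_\infty=d\Gamma(h)-\sqrt{\chi(\rho)}\,\big(a(u)+a^\dagger(u)\big).$$
Suppose that the $j$th eigenvalue $E_j(K)$ stays bounded along a subsequence. The first $j$ eigenvectors then have orthonormal limits along a further subsequence. Equations (6) and (7) apply to all their linear combinations. The min–max principle gives
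$$\liminf E_j(K)\ge E_j(K_\infty),$$
where $E_j(K)=\infty$ if $j$ exceeds the dimension.

The tail of the trace beyond $j$ is at most $e^{-tE_j(K)/2}\operatorname{tr}e^{-tK/2}$. The last factor is bounded, by (4) and Lemma 5(a). Hence
$$\limsup\operatorname{tr}e^{-tK}\le\operatorname{tr}e^{-tK_\infty}=e^{t\chi(\rho)\langle u,h^{-1}u\rangle}\mathcal Z(t,h).$$
Finally,
$$\langle u,h^{-1}u\rangle=\sup_\phi\int\big(2\omega\cdot\nabla\phi-\nabla\phi\cdot D\nabla\phi\big)\le\int\omega\cdot D^{-1}\omega .$$
The argument on the torus is identical. ∎

We will also use Weyl's law. For Neumann or Dirichlet conditions,
$$t^{d/2}\log\mathcal Z(t,h)\to p(\rho)\qquad(t\to0),\tag{9}$$
uniformly in $\rho$. To see this, write $\log\mathcal Z=\sum_{j\ge1}j^{-1}\operatorname{tr}'e^{-jth}$, omitting zero modes. The heat trace $\operatorname{tr}'e^{-sh}$ is asymptotic to $(4\pi s)^{-d/2}(\det D)^{-1/2}$ as $s\to0$, and is at most $Cs^{-d/2}$ for all $s$. Dominated convergence gives (9). Uniformity follows from monotonicity in $D$ and compactness.

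## IV. Interaction Effects

In Sections IV A–C we prove Theorem 1. Fix a small $t_0$, and choose the level $k$ so that $t\in[t_0,4t_0)$. Then $\ell\to\infty$ and $|\mathcal B|\to\infty$. Put $\alpha=\ell^{1+d/2}/L$, so that
$$t\alpha^2=\kappa_Lt^{-d/2},\qquad TL^{d-2}=\kappa_L\mathcal V .$$
The symbol $o(1)$ refers to $L\to\infty$ with all auxiliary parameters fixed.

### A. Upper bound

Let $\bar\rho$ be the step function on the unit torus that equals $\hat\rho_B$ on the dyadic cube of $B$. Its mean is $\rho_0+o(1)$. Fix a small $\epsilon>0$, put $\vartheta=1-3\epsilon$, and start from
$$H\ge\vartheta\sum_BH_B+3\epsilon H_0 .$$
The three copies of $\epsilon H_0$ will control oscillations, box boundaries and the sum over sectors. Assume first that $0<\kappa<\infty$.

**Oscillations.** Let $\mathsf E_i$ average over dyadic cubes of side $2^{-i}$, and set
$$\Omega(\rho)=\sum_{i\ge0}2^i\|\rho-\mathsf E_i\rho\|_2^2 .$$
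This functional is lower semicontinuous. Its sublevel sets, among profiles with values in $[0,1]$, are compact in $L^2$. Lemma 4 gives
$$V\|\bar\rho-\mathsf E_i\bar\rho\|_2^2\le C\big(4^{-i}L^2H_0+|\mathcal B|\big).$$
Multiply by $2^iT/L^2$ and sum over $i<k$. Since $2^kT/L^2=t2^{-k}\to0$,
$$TH_0\ge\mathcal V\big[c\kappa_L\Omega(\bar\rho)-o(1)\big].\tag{10}$$

**Sources.** Choose smooth vector fields $w_1=0,w_2,\dots$ on the unit torus that are dense in $C^1$, and fix $J$. For $j\le J$, put
$$Y_j=\frac1L\sum_{b=(x,x+e_i)}w_{j,i}(x/L)\,\xi_b=L^{d-2}\Big[-\int\bar\rho\,\nabla\cdot w_j+o(1)\Big].$$

Take $\theta\in C_c^\infty(\square)$ with $0\le\theta\le1$ and $\int(1-\theta)^2\le\delta$, and repeat it in each box. Inserting $\theta$ and $1-\theta$ splits $Y_j$ into $\sum_BY_{j,B}+Y_j^{\rm out}$.

Apply Lemma 6 to $Y_j^{\rm out}$. Here $\|\omega\|_2^2\le C_JL^{d-2}(\delta+o(1))$ and $\Gamma\le CL^{d-2}\ell^{-2}$. In particular,
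$$\frac{\sqrt\Gamma}{L^{d-2}}\le C\Big(\frac t{\kappa_L\mathcal V}\Big)^{1/2}\to0 .$$
Choosing $\delta$ small in terms of $J$ and $\epsilon$ gives
$$\sum_{j\le J}|Y_j^{\rm out}|\le\epsilon H_0+\epsilon L^{d-2}.\tag{11}$$

All the $Y$'s are diagonal in $\eta$. So (11) lets us use a different source in each sector $\mathbf n$. We choose $j=j(\mathbf n)$ to attain
$$I_J(\bar\rho):=\max_{j\le J}\int\big[-\bar\rho\,\nabla\cdot w_j-\chi(\bar\rho)\,w_j\cdot D(\bar\rho)^{-1}w_j\big]\ge0 .$$
Combining (10) and (11), we get $TH\ge\mathcal K+\epsilon TH_0$, with
$$\mathcal K=\vartheta T\sum_B(H_B-Y_{j,B})+\mathcal V\Big[-\vartheta\kappa\int\bar\rho\,\nabla\cdot w_j+c\epsilon\kappa_L\Omega(\bar\rho)-\epsilon\kappa-o(1)\Big].$$

**Summing over sectors.** The operator $\mathcal K$ conserves $\mathbf n$, and its trace in each sector factorizes over boxes. The term $\ell^2Y_{j,B}$ is the source of Proposition 7, with $\omega=\alpha\theta w_j$. Since the parameters range over compact sets, the proposition holds uniformly in the box and its charge. Together with (9) and Lemma 5(b), it gives
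$$\frac{\log Z_N}{\mathcal V}\le\max_{\bar\rho}\Big\{\vartheta^{-d/2}\int p(\bar\rho)-\vartheta\kappa I_J(\bar\rho)-c\epsilon\kappa_L\Omega(\bar\rho)\Big\}+\epsilon\kappa+e(t_0)+o(1).\tag{12}$$
Here $e(t_0)\to0$ as $t_0\to0$. It includes the decoupling error $Ct^{d/2}\log(C/\epsilon t)$.

The maximizers in (12) have $\Omega$ bounded uniformly in $L$ and $J$, so they are precompact in $L^2$. The other terms are continuous in $L^2$, and $I_J$ increases to $I$ (Appendix B). Let $L\to\infty$, then $t_0\to0$, then $J\to\infty$. We obtain
$$\limsup\frac{\log Z_N}{\mathcal V}\le\sup_\rho\Big\{\vartheta^{-d/2}\int p(\rho)-\vartheta\kappa I(\rho)\Big\}+\epsilon\kappa .$$
The right side tends to $\mathcal F(\kappa)$ as $\epsilon\to0$.

For $\kappa=0$ or $\infty$, omit the sources. Then (12) holds without the terms $I_J$ and $\epsilon\kappa$. If $\kappa=0$, Jensen's inequality bounds $\int p(\bar\rho)$ by $\hat p(\rho_0)+o(1)$. If $\kappa=\infty$, the $\Omega$ term forces the maximizers to converge to $\rho_0$ in $L^2$. This proves the upper bound in all cases.

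### B. Trial states

Fix $\epsilon>0$ and a profile $\rho$ admissible in (2). If $\kappa=\infty$, take it constant and omit all terms containing $\alpha$ below. Pass to a subsequence on which $t$ converges.

**Gaussian data.** For a density $\varrho$, let $E_1\le E_2\le\cdots$ be the eigenvalues of $d\Gamma(h)$, where $h=-\nabla\cdot D(\varrho)\nabla$ has Dirichlet conditions. Put $\Sigma=\sup_R(\log R-tE_R)$. Then $e^{-tE_R}\le e^\Sigma/R$, so
$$\mathcal Z(st,h)\le\zeta(s)\,e^{s\Sigma}\qquad(s>1).$$
Take $s$ close to $1$ and then $t_0$ small. By (9), $\Sigma\ge t^{-d/2}(p(\varrho)-\epsilon/2)$.

Choose $R$ nearly attaining $\Sigma$. The first $R$ states involve finitely many modes. Approximate these modes in $H^1_0$ by orthonormal $u_1,\dots,u_m\in C_c^\infty(\square)$, and represent Fock states by Hermite polynomials. We obtain an $R$-dimensional space $\mathcal G$ of polynomials in $m$ standard Gaussians such that
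$$\log R-t\,\mathcal Q(G)>t^{-d/2}\big(p(\varrho)-\epsilon\big)\quad\text{for all }G\in\mathcal G\text{ with }\mathbb EG^2=1,\tag{13}$$
where
$$\mathcal Q(G)=\sum_{j,j'}\mathbb E[\partial_jG\,\partial_{j'}G]\int\nabla u_j\cdot D(\varrho)\nabla u_{j'} .$$
The strict inequality survives small changes in $\varrho$. So finitely many choices of data cover the range of $\rho$. In box $B$ we use $\varrho=\rho(x_B/L)$, and we write $R_B$ for the dimension.

**Microscopic states.** By (A2), choose a local function $F$ such that $D^F$ is as close to $D$ as we wish on the range of $\rho$. Let $B^\circ$ be $B$ with a boundary layer of width $\delta\ell$ removed. Take $\delta$ small enough that the supports of the $u_j$ lie strictly inside $B^\circ$.

Let $\mu$ be the product measure with densities $\rho(x/L)+s$. The shift $s=o(1)$ is fixed in Section IV C. Put $\lambda=\log[\rho/(1-\rho)]$, and let a tilde denote centering under $\mu$. Evaluating $\chi$ and $\nabla\lambda$ at $x_B/L$, define
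$$\mathcal Y_j=(\chi\ell^d)^{-1/2}\sum_{x\in B}\Big[u_j(y)\,\tilde\eta_x+\ell^{-1}\nabla u_j(y)\cdot\widetilde{\tau_xF}\Big],\qquad\Theta=L^{-1}\nabla\lambda\cdot\sum_{x\in B^\circ}\widetilde{\tau_xF}.$$
The trial vectors in $B$ are
$$\Psi_G=\sqrt{\mu_B}\;g,\qquad g=(1+\Theta/2)\,G(\mathcal Y),\qquad G\in\mathcal G .$$

The sums involving $F$ have finite-range dependence. Their contributions to $\mathcal Y_j$ and $\Theta$ are $O(1/\ell)$ in every $L^p(\mu)$. So $\mathcal Y$ converges to a standard Gaussian vector with all moments, and $\|\Psi_G\|^2\to\mathbb EG^2$.

**Energy.** The energy of a bond is $\frac12E_\mu[c_b\Delta_b^2]$, where
$$\Delta_b=\sqrt{\mu(\eta^b)/\mu(\eta)}\;g(\eta^b)-g(\eta).$$
With $W_b$ as in (A1), Taylor expansion gives
$$\ell^{1+d/2}\Delta_b=W_b\cdot\Big[\chi^{-1/2}\sum_j\partial_jG(\mathcal Y)\,\nabla u_j(y)+\frac\alpha2\,G(\mathcal Y)\,\nabla\lambda\Big]+o(1)\tag{14}$$
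in $L^2(\mu)$. This holds uniformly for bonds in $B^\circ$ farther from its boundary than the range of $F$. All remaining bonds, including those between boxes, have energy $O(\alpha^2\ell^{-2-d})$. They form a fraction $O(\delta)$ of the total.

The pair $(c_b,W_b)$ depends on a bounded number of sites. Deleting the terms that involve those sites changes $\mathcal Y$ by $O(\ell^{-d/2})$. Expectations in (14) therefore factorize in the limit. The cross term vanishes after summing over $b$, because $\int\nabla u_j=0$. Using $\nabla\lambda=\nabla\rho/\chi$, we find that for $\mathbb EG^2=1$, the energy per box multiplied by $\ell^2$ is at most
$$\mathcal Q^F(G)+\alpha^2\Big[\frac{\nabla\rho\cdot D^F\nabla\rho}{4\chi}+C\delta\Big]+o(1),\tag{15}$$
where $\mathcal Q^F$ is $\mathcal Q$ with $D^F$ in place of $D$.

Let $\gamma_B$ be the normalized projector onto the span of the $\Psi_G$, and put $\gamma=\bigotimes_B\gamma_B$. Choose $F$ accurate enough and then $\delta$ small enough. Summing (13) and (15) over boxes gives
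$$\sum_B\log R_B-T\operatorname{tr}\gamma H\ge\mathcal V\Big[\int p(\rho)-\kappa I(\rho)-2\epsilon-o(1)\Big].\tag{16}$$
Moreover, $T\operatorname{tr}\gamma H=O(\mathcal V)$.

### C. Fixing the charge

The mean charge in $\gamma$ is continuous in $s$ and equals $V[\rho_0+s+O(\ell^{-d/2}+L^{-1})]$. We can therefore choose $s=o(1)$ so that it is exactly $N$.

Let $P(n)$ be the distribution of the total charge in $\gamma$, and $\sigma^2$ its variance. The box charges are independent, with centered fourth moments $O(\ell^{2d})$.

The functions $g$ do not depend on a positive fraction of the sites, and on those sites $\gamma$ is a pure product state. Their charge $N'$ is an independent sum of non-degenerate Bernoulli variables. Fourier inversion shows that its probabilities are $O(V^{-1/2})$, with increments $O(V^{-1})$. Hence $\sigma^2\asymp V$ and $|P(n+1)-P(n)|\le C/V$.

Lyapunov's central limit theorem and this increment bound give a uniform local limit theorem. The same is true for the distribution $P'$ obtained by removing at most $2^d$ boxes, which changes the variance by $o(V)$. Thus
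$$P(N)=\frac{1+o(1)}{\sqrt{2\pi}\,\sigma},\qquad\max_nP'(n)\le(1+o(1))P(N).$$

Let $\gamma_N$ be $\gamma$ projected onto charge $N$ and normalized. Each bond term of $H$ is non-negative, acts on at most $2^d$ boxes, and conserves their total charge. It follows that
$$\operatorname{tr}\gamma_NH\le(1+o(1))\operatorname{tr}\gamma H .$$
The pure product factor also gives
$$\|\gamma_N\|\le\frac{\max_n\Pr(N'=n)}{P(N)}\prod_BR_B^{-1}\le C\prod_BR_B^{-1}.$$

By the Gibbs variational principle,
$$\log Z_N\ge-\log\|\gamma_N\|-T\operatorname{tr}\gamma_NH .$$
Insert (16), let $\epsilon\to0$, and optimize over $\rho$. This completes the proof of Theorem 1. ∎

### D. The Thouless scale

The upper bound in Theorem 2 is the periodic case of Proposition 7 with $\omega=0$.

For the lower bound, take $\ell=L$, and let the $u_j$ be finitely many nonconstant real Fourier modes. Use the trial vectors $G(\mathcal Y)$ with the uniform measure at charge $N$, and with $\Theta=0$.

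The central limit theorem for sampling without replacement [17] makes the linear part of $\mathcal Y$ asymptotically standard Gaussian. This remains true after conditioning on finitely many sites. The bounded-differences inequality for permutations [18] bounds all its moments, and shows that the part involving $F$ is $O(1/L)$ in every $L^p$.

The computation (14) therefore gives the limiting energy form $\mathcal Q^F$. Optimizing over $F$ and using min–max,
$$\limsup L^2E_j(H)\le E_j(d\Gamma(h))\qquad\text{for every }j,$$
where $h$ is periodic and acts on mean-zero functions. Fatou's lemma completes the proof. ∎

### E. The transition

For Corollary 3(a), define
$$\kappa_c=\sup_{\rho\text{ nonconstant}}\frac{\big(\int p(\rho)-p(\rho_0)\big)_+}{I(\rho)} .$$
The threshold property and the criterion for positivity follow from (2). Taylor's theorem bounds the numerator by $\frac12\max(p'')_+\|\rho-\rho_0\|_2^2$. Since $D\ge\mathbb 1$ and $\chi\le\frac14$, we have $I(\rho)\ge4\pi^2\|\rho-\rho_0\|_2^2$. This gives the upper bound on $\kappa_c$. Small cosine perturbations give the lower bound.

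For (b), let $\mathsf d$ be the bounded-Lipschitz distance from the empirical density to the set of maximizers. That set is nonempty and compact (Appendix B). Uniformly in $\eta$, we have $\mathsf d=\mathsf d(\bar\rho)+o(1)$.

For $s>0$, replacing $TH$ by $TH-s\mathcal V\mathsf d$ adds $s\,\mathsf d(\bar\rho)$ inside the maximum in (12). The Peierls–Bogoliubov inequality and Theorem 1 then give
$$\limsup\langle\mathsf d\rangle\le\frac1s\Big[\max_\rho\Big\{\int p(\rho)-\kappa I(\rho)+s\,\mathsf d(\rho)\Big\}-\mathcal F(\kappa)\Big].$$
The right side is at most $\mathsf d(\rho_s)$, where $\rho_s$ attains the displayed maximum. As $s\to0$, every limit point of $\rho_s$ maximizes (2), so $\mathsf d(\rho_s)\to0$. For $\kappa<\kappa_c$, part (a) shows that the uniform profile is not a maximizer. ∎

## V. Extension to Floquet Systems

We now exhibit a quantum system whose SFF is governed by $Z_N(T)$. The construction and the contraction argument adapt those of [3,19].

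Give each site the Hilbert space $\mathbb C^2\otimes\mathbb C^q$, with the charge carried by the first factor. One period is $U=U_{\rm s}\,e^{-i\sqrt\tau\mathcal A}$, where
$$\mathcal A=\sum_{b=(x,y)}\sqrt{c_b}\,\big(S_x^+S_y^-+S_x^-S_y^+\big).$$
The layer $U_{\rm s}$ applies one gate to every bond, in a fixed order. For each of the four charge values at its ends, the gate acts on $\mathbb C^q\otimes\mathbb C^q$ by an independent Haar unitary.

Put $\mathcal T_{\eta'\eta}=|\langle\eta'|e^{-i\sqrt\tau\mathcal A}|\eta\rangle|^2$. At fixed $L$ and number of periods $n$,
$$\lim_{q\to\infty}\overline{|\operatorname{tr}_NU^n|^2}=n\operatorname{tr}_N\mathcal T^n .\tag{17}$$

To prove this, expand both traces in charge histories and apply the Weingarten formula [20]. On each bond, the inputs and outputs of the $n$ gates are paired with their conjugates by permutations $\varsigma_b,\varsigma_b'$ that respect the charge labels. The weight is $q^{-2n}(\delta_{\varsigma_b\varsigma_b'}+O(q^{-2}))$.

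Each site has $2dn$ wire segments and contributes a factor of at most $q^{2dn}$. There are $dV$ bonds, so no term grows with $q$. A term survives only if $\varsigma_b=\varsigma_b'$ and every segment is paired with a single conjugate segment.

The second condition forces the permutations on bonds sharing a site to agree, and to commute with translation by one period. Since the lattice is connected, all of them equal the same cyclic shift. Each of the $n$ shifts identifies the two charge histories and contributes $\operatorname{tr}_N\mathcal T^n$. This proves (17).

Finally, $\mathcal T=1-\tau H+o(\tau)$. Setting $\tau=T/n$ gives
$$\lim_{n\to\infty}\lim_{q\to\infty}\frac1n\,\overline{|\operatorname{tr}_NU^n|^2}=Z_N(T).$$
In this limit, Theorems 1 and 2 describe the ratio of the SFF to the circular unitary ramp.

## VI. Discussion

We have determined the leading behavior of the total return probability of an interacting diffusive system, from $T\gg1$ through the Thouless scale. Each region of size $\sqrt T$ contributes the Gaussian answer at its own local density. The density profile is then selected by (2).

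The two terms in (2) balance at the length $T^{(d+2)/4}$, which also appears in the self-energy resummation of [1]. When the system is much larger than this length, gradients cost nothing at leading order and the concave envelope takes over. This can happen even if $p''(\rho_0)<0$, when the uniform profile is stable against small perturbations. At a global minimum of $\det D$ we have $\hat p=p$, so Theorem 1 confirms the leading term found in [1] at that point.

Several limitations remain. Theorem 1 gives only the leading order of the logarithm, so it does not test the subleading power proposed in [1]. The proof uses one conserved charge and symmetric rates, and it does not cover energy diffusion in a fixed Hamiltonian or sound modes. Finally, we derived the relation between the SFF and the return probability only in the limit of Section V. At finite local dimension, that relation remains the hypothesis of [1].

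## Appendix A: Review of the Diffusion Matrix

For a local function $F$ with values in $\mathbb R^d$, with translates $\tau_xF$, set
$$W_b=\pi_b\sum_x(x\eta_x+\tau_xF),\qquad q\cdot D^F(\rho)q=\frac1{2\chi(\rho)}\sum_i\big\langle c_{0,e_i}\,(q\cdot W_{0,e_i})^2\big\rangle_\rho .\tag{A1}$$
The average is over the Bernoulli measure of density $\rho$. The diffusion matrix is defined by $q\cdot Dq=\inf_Fq\cdot D^Fq$.

If the current is a lattice gradient, then $F=0$ is optimal and $D=\operatorname{diag}\langle c_{0,e_i}\rangle_\rho$. Comparison with $c_b\equiv1$ gives $D\ge\mathbb 1$ in general. In the example of Section I B, the current $c_{0,1}(\eta_0-\eta_1)$ along each axis equals $v-\tau_1v$, with
$$v=\eta_0+a(\eta_{-1}\eta_0+\eta_0\eta_1-\eta_{-1}\eta_1).$$
Hence $D=(1+2a\rho)\mathbb 1$ there.

We use three published results.

1. The matrix $D$ extends to a smooth function on $[0,1]$ [13].

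2. One local function approximates $D$ at all densities ([9], Lemma 2.1; quantitatively in [10]):
$$\inf_F\sup_\rho\chi(\rho)\,\|D^F(\rho)-D(\rho)\|=0.\tag{A2}$$

3. Let $\langle\cdot\rangle_m$ be the uniform average over configurations with $m$ particles in a cube $Q$ of odd side $r$, and put $\varrho=m/|Q|$. As $r\to\infty$,
$$|Q|^{-1}\big\langle q\cdot A_Q,\,H_Q^{-1}q\cdot A_Q\big\rangle_m-\chi(\varrho)\,q\cdot D(\varrho)^{-1}q\to0 ,$$
uniformly in $m$, in $|q|\le1$ and in the configuration outside $Q$. This is Theorem 5.1 of [9] in our normalization. A rate is given in [10] and in Section 4 of [11].

Section III needs the third result with a relative error. For every $\epsilon>0$ and all large $r$,
$$\big\langle q\cdot A_Q,\,H_Q^{-1}q\cdot A_Q\big\rangle_m\le(1+\epsilon)\,|Q|\,\sigma_m^2\;q\cdot D(\varrho)^{-1}q\qquad(1\le m<|Q|).\tag{A3}$$
For $\varrho\in[\delta,1-\delta]$, this follows from the third result, since $\sigma_m^2\ge\chi(\varrho)$.

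For $\varrho<\delta$, write $q_b=q_i$ when $b\parallel e_i$. We have $\langle f,q\cdot A_Q\rangle_m=-\frac12\sum_bq_b\langle\xi_b\pi_bf\rangle_m$. By Cauchy–Schwarz, the left side of (A3) is at most
$$\tfrac12\sum_{b\subset Q}q_b^2\,\langle\xi_b^2/c_b\rangle_m .$$

Now $\langle\xi_b^2\rangle_m=2\sigma_m^2$. Given $\xi_b\ne0$, the other sites on which $c_b$ depends are empty with probability $1-O(\delta)$, except for a fraction $O(1/r)$ of bonds near the boundary. Let $c_i^0$ be the rate in an empty environment. The bound becomes
$$|Q|\,\sigma_m^2\sum_iq_i^2\big(1/c_i^0+C\delta+C/r\big).$$
Taking $F=0$ in (A1) shows that $D(\varrho)^{-1}\ge\operatorname{diag}(1/c_i^0-C\delta)$. This gives (A3) for small $\delta$ and large $r$. The case $\varrho>1-\delta$ is the same, with holes in place of particles.

## Appendix B: The Gradient Functional

For measurable $\rho$ with values in $[0,1]$, the increasing limit of $I_J$ is
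$$I(\rho)=\sup_w\int\big[-\rho\,\nabla\cdot w-\chi(\rho)\,w\cdot D(\rho)^{-1}w\big].$$
It is lower semicontinuous in $L^2$.

Since $\chi D^{-1}\le\frac14\mathbb 1$, finiteness of $I$ implies $\rho\in H^1$ with $\|\nabla\rho\|_2^2\le I(\rho)$. The supremum then extends to all $w\in L^2$, and pointwise optimization gives the integral in (2). On the set $\{\chi(\rho)=0\}$, the gradient vanishes almost everywhere and the integrand is read as zero. The sublevel sets of $I$ are therefore compact in $L^2$, and maximizers exist for $\kappa>0$.

These maximizers have the same value as the supremum over smooth profiles in (2). Indeed, $\rho^{(s)}=(1-s)\rho+s\rho_0$ has mean $\rho_0$ and stays away from $0$ and $1$. Concavity gives $\chi(\rho^{(s)})\ge(1-s)\chi(\rho)$, so $I(\rho^{(s)})\to I(\rho)$ by dominated convergence. Mollifying $\rho^{(s)}$ preserves its mean and bounds, and converges in $H^1$. Both terms of (2) converge along this approximation.
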